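\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\mathcal{T}}

\title{Regularizing effect of absorption under Orlicz growth:\\ a proof by one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chlebicka's Lorentz--Morrey gradient regularity theorem for
\[-\dv a(x,Du)+b(x,u)=\mu,\]
where $a$ has Orlicz growth and is measurable in $x$, and $b$ is an absorption term. Both the integrability of the gradient and its behaviour on small balls are read from a single Caccioppoli inequality. No comparison problem, regularity theory for homogeneous equations, or good-$\lambda$ inequality is needed. The proof covers a larger range of parameters and does not use monotonicity of $a$ or $b$.
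\end{abstract}

\section{Introduction}

An absorption term makes a solution with poorly integrable data more integrable, and the gain passes to the gradient. We study the local form of this effect for solutions obtained as limits of approximations (SOLA) to
\begin{equation}\label{eq:main}
-\dv a(x,Du)+b(x,u)=\mu\quad\text{in }\Omega\subset\R^n.
\end{equation}
The model is
\begin{equation}\label{eq:model}
-\dv\Big(V_1(x)\frac{g(|Du|)}{|Du|}Du\Big)+V_2(x)\,m(|u|)\sgn u=\mu,
\end{equation}
where $g,m$ are convex doubling functions with primitives $G,M$, and the measurable coefficients $V_1,V_2$ lie between two positive constants.

\medskip
\textbf{On the results.} For power nonlinearities the gain in the Lebesgue scale is due to Boccardo, Gallou\"et and V\'azquez \cite{BGV} and to Cirmi \cite{Cirmi}. Estimates in the Lorentz--Morrey spaces $L^\theta(\gamma,q)$ were proved by Mingione \cite{Min} for $p$-growth and $b=0$, and by Di Castro and Palatucci \cite{DP} in the presence of absorption. Chlebicka obtained the Orlicz versions in \cite{C1} and \cite{C2}, respectively. The main theorem of the latter paper, \cite[Theorem~4]{C2}, is the implication
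\begin{equation}\label{eq:impl}
\mu\in L^\theta(\gamma,q)\ \Longrightarrow\ g_m(|Du|)\in L^\theta(\gamma,q)\quad\text{locally in }\Omega,
\qquad g_m:=m\circ M^{-1}\circ G,
\end{equation}
together with a local estimate. The proof there compares $u$ on every ball with a solution of the homogeneous equation. It needs reverse H\"older, higher integrability and decay estimates for that solution. These are transferred to $u$ through a comparison estimate, a Krylov--Safonov covering lemma and level-set inequalities for maximal functions.

\medskip
\textbf{Main result.} Theorem~\ref{theo:main} gives \eqref{eq:impl} under assumptions weaker than those of \cite{C2}. It also gives the local estimate of \cite{C2} whenever $|b(x,\sigma)|$ is bounded by a multiple of $m(|\sigma|)$. This includes \eqref{eq:model} and the case $b=m(|\sigma|)\sgn\sigma$ for which the proofs of \cite{C2} are written. The statement in \cite{C2} omits such an upper bound, but in that generality the estimate is false, see Remark~\ref{rem:ex}. For general $b$ we prove it with one more term, involving the mean value of $u$.

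\medskip
\textbf{Interpolation effects.} The function $g_m$ appears for a simple reason. If $g_m(|Du|)>m(t)$ at some point, then $G(|Du|)>M(t)$ there. Hence
\[
M(t)\,\mathbf 1_{\{g_m(|Du|)>m(t)\}}\le G(|Du|)\,\mathbf 1_{\{|u|\le t\}}+m(|u|)\min\{|u|,t\}.
\]
The right-hand side is what the equation controls when it is tested with the truncation of $u$ at height $t$. This way of splitting level sets comes from \cite{BBGGPV}. Our task is to localize it without loss.

\medskip
\textbf{Methods and challenges.} We test the equation with a cut-off times $\min\{w,t^{1-\ve}w^\ve\}$, where $w=(u-\ell)_+$. This combines the truncations of \cite{BBGGPV} with the power test functions of \cite{BGV,Cirmi}. The cut-off error is absorbed by the $W^{1,1}$ Sobolev inequality applied to a weighted form of $G(w/r)$, a standard device under Orlicz growth, cf.~\cite{Lieb}. The result is Proposition~\ref{prop:energy}. Varying $t$ in it gives the Lorentz estimate. Varying $\ell$ on shrinking balls gives the Morrey estimate. The second step is an elementary variant of the iteration of Kilpel\"ainen and Mal\'y \cite{KM}; see \cite{Maly,CGZ} for the related potential estimates in the Orlicz setting.

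The data approximating $\mu$ converge only weakly, so we must also check that a SOLA can be tested in this way. Lemma~\ref{lem:test} does this. It is a one-sided form of the renormalization property studied in \cite{DMOP,KKT}, and it uses a locality argument in the spirit of the one for the Laplacian in \cite{APR}. We use no result of the papers cited so far. We rely only on basic calculus in $W^{1,1}$, including the Sobolev and Poincar\'e inequalities, and on differentiation of measures.

\medskip
\textbf{Organization of the paper.} Section~\ref{sec:results} states the theorem. Section~\ref{sec:prelim} contains elementary inequalities and justifies the test function. The energy estimate and its two consequences are in Section~\ref{sec:aux}, and Section~\ref{sec:proofs} concludes the proof. The Appendix defines the function spaces and proves a Hardy-type inequality.

\section{The results}\label{sec:results}

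For an increasing function $h\in C^1(0,\infty)$, let $i_h$ and $s_h$ be the infimum and the supremum of $th'(t)/h(t)$ over $t>0$. We write $B_r$ for a ball of radius $r$, $B/2$ for the concentric ball of half the radius, $(u)_B$ for the mean of $u$ over $B$, and $\ell_\pm=\max\{\pm\ell,0\}$. Unless stated otherwise, the constants $c$, and those implicit in $\lesssim$ and $\approx$, depend only on $n,s_g,s_m,\nu,L,c_0,\gamma,\theta,q$.

\medskip
\noindent\textbf{Assumption (A)}

The set $\Omega\subset\R^n$, $n\ge2$, is a bounded domain. The functions $g,m:[0,\infty)\to[0,\infty)$ are increasing, convex, $C^1$ on $(0,\infty)$, and vanish at $0$. Moreover, $s_g,s_m<\infty$ and $g(t)\le m(t)$ for large $t$. Their primitives vanishing at $0$ are $G$ and $M$. The Carath\'eodory field $a$ and the function $b$ satisfy
\[
a(x,\xi)\cdot\xi\ge\nu G(|\xi|),\qquad |a(x,\xi)|\le Lg(|\xi|),\qquad b(x,\sigma)\sgn\sigma\ge c_0\,m(|\sigma|)
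\]
with positive constants $\nu,L,c_0$.

\medskip
\noindent\textbf{Main result}

\begin{theo}[Lorentz--Morrey regularity]\label{theo:main}
Assume {\rm(A)}, put $P=1+1/s_m$, and let
\begin{equation}\label{eq:range}
1<\gamma<P,\qquad \frac{\gamma s_G}{P}<\theta\le n,\qquad 0<q\le\infty.
\end{equation}
If $u$ is a local SOLA to \eqref{eq:main} and $\mu\in L^\theta(\gamma,q)$ locally in $\Omega$, then $g_m(|Du|)\in L^\theta(\gamma,q)$ locally in $\Omega$. For every ball $B_R\Subset\Omega$,
\begin{equation}\label{eq:est1}
\|g_m(|Du|)\|_{L^\theta(\gamma,q)(B_{R/2})}\le cR^{\frac\theta\gamma}g_m\Big(\fint_{B_R}|Du|\,dx+\frac{|(u)_{B_R}|}{R}\Big)+c\|\mu\|_{L^\theta(\gamma,q)(B_R)}.
\end{equation}
If in addition
\begin{equation}\label{eq:U}
|b(x,\sigma)|\le L\,m(|\sigma|),\tag{U}
\end{equation}
then
\begin{equation}\label{eq:est2}
\|g_m(|Du|)\|_{L^\theta(\gamma,q)(B_{R/2})}\le cR^{\frac\theta\gamma}g_m\Big(\fint_{B_R}|Du|\,dx\Big)+c\|\mu\|_{L^\theta(\gamma,q)(B_R)}.
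\end{equation}
\end{theo}

\begin{rem}\label{rem:compare}
In \cite{C2} the field $a$ is strongly monotone and $m$ increases essentially faster than $g$. The hypotheses there imply (A), since $a(x,0)=0$. The parameters of \cite[Theorem~4]{C2} satisfy
\begin{equation}\label{eq:oldrange}
i_G\le\theta\le n,\qquad 1<\gamma\le\frac{\theta i_G}{\theta s_G-\theta+i_G},\qquad s_m\gamma<(i_m+1)\frac{i_G}{s_G}.
\end{equation}
The last inequality gives $\gamma<Pi_G/s_G$. Thus $\gamma<P$ and $\gamma s_G/P<i_G\le\theta$, and \eqref{eq:range} holds. The estimate in \cite{C2} has the mean of $|Du|$ over $B_{2R}$ and follows from \eqref{eq:est2}. The choices $\theta=n$ and $q=\gamma$ correspond to \cite[Theorems~1 and~2]{C2}.
\end{rem}

From now on the hypotheses of Theorem~\ref{theo:main} are in force, with \eqref{eq:U} assumed only where indicated. We omit $dx$ in integrals and fix
\[
s=s_G,\qquad \ve=\frac{1-1/\gamma}{2ns},\qquad N=\lceil s+ns^2\rceil .
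\]
Note that $2\ve s\le1/n$ and $1+\ve<1/(1-\ve)<\gamma$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Orlicz setting}

By convexity, $i_g,i_m\ge1$ and $i_G,i_M\ge2$. Also $s_G\le s_g+1$ and $s_M\le s_m+1$, so $G(t)\approx tg(t)$ and $M(t)\approx tm(t)$. For $A\ge1$ and $h\in\{g,m,G,M\}$ we have
\begin{equation}\label{eq:growth}
A^{i_h}\le\frac{h(At)}{h(t)}\le A^{s_h},\qquad\text{and therefore}\qquad A^{2/s_M}\le\frac{g_m(At)}{g_m(t)}\le A^{s\,s_m/2}.
\end{equation}
Separating the cases $z\le\delta y/s$ and $z>\delta y/s$ gives Young's inequality
\begin{equation}\label{eq:young}
g(y)z\le\delta G(y)+c\,\delta^{1-s}G(z)\qquad(y,z\ge0,\ 0<\delta\le1).
\end{equation}

For $t>0$ and $z\ge0$ define
\[
\omega_t(z)=\min\{1,(t/z)^{1-\ve}\},\qquad \phi_t(z)=z\,\omega_t(z),\qquad \Theta(z)=\min\{z^P,z^{1+\ve}\},
\]
with $\omega_t(0)=1$. The function $\phi_t$ is concave, $\phi_t'\ge\ve\omega_t$, and $\phi_t(z)\ge\min\{z,t\}$. For $y,z\geq0$ and $0<\delta\le1$ we have
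\begin{align}
m(z)\phi_t(y)&\le\delta\,m(y)\phi_t(y)+\delta^{-1}m(z)\phi_t(z),\label{eq:young2}\\
m(z)\phi_t(z)&\lesssim M(t)\,\Theta\big(m(z)/m(t)\big).\label{eq:theta}
\end{align}
For \eqref{eq:young2}, use $m(z)\le\delta m(y)$ if $z\le\delta y$, and $\phi_t(y)\le\phi_t(z)/\delta$ otherwise. For \eqref{eq:theta}, put $\varrho=m(z)/m(t)$. By \eqref{eq:growth}, $z/t\le\varrho^{1/s_m}$ if $z\le t$, and $z/t\le\varrho$ if $z\ge t$. In both cases $\varrho\,\phi_t(z)\le t\,\Theta(\varrho)$. A special case of \eqref{eq:theta} is
\begin{equation}\label{eq:MP}
M(z)/M(t)\lesssim\big(m(z)/m(t)\big)^P\qquad\text{for }z\le t.
\end{equation}

We use the Sobolev inequality in the following form.

\begin{lem}\label{lem:sob}
Let $B=B_r$ and $0\le w\in W^{1,1}(B)$. Let $\omega>0$ be Lipschitz and piecewise $C^1$ on $[0,\infty)$, with $z|\omega'(z)|\le2\omega(z)$. Suppose that
\[E=G(|Dw|)\,\omega(w)\qquad\text{and}\qquad\Psi=G(w/r)\,\omega(w)\]
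are integrable on $B$. If $\eta$ is smooth, $0\le\eta\le1$ and $|D\eta|\le4/r$, then for every $0\le h\in L^n(B)$
\[
\fint_B\eta^N\Psi h\lesssim\Big(\fint_Bh^n\Big)^{1/n}\fint_B\big(\eta^NE+\eta^{N-1}\Psi\big).
\]
\end{lem}

\begin{proof}
The chain rule and \eqref{eq:young} give $r|D\Psi|\le3g(w/r)|Dw|\,\omega(w)\lesssim E+\Psi$, so $\Psi\in W^{1,1}(B)$. Apply H\"older's inequality, followed by $(\fint_BY^{n/(n-1)})^{(n-1)/n}\lesssim\fint_B(r|DY|+Y)$ with $Y=\eta^N\Psi$.
\end{proof}

\subsection{Notion of SOLA}

We take the definition from \cite{C2}.

\begin{defi}
A function $u\in W^{1,1}_{loc}(\Omega)$ is a \emph{local SOLA} to \eqref{eq:main} if there are weak solutions $u_k\in W^{1,G}_{loc}(\Omega)$ of the same equation with data $\mu_k\in L^\infty(\Omega)$ such that:
\begin{itemize}
\item $\mu_k\to\mu$ locally weakly-$*$ as measures, and $\limsup_k|\mu_k|(B)\le|\mu|(B)$ for all balls $B\subset\Omega$;
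\item $u_k\to u$ in $W^{1,1}_{loc}$, while $b(\cdot,u_k)\to b(\cdot,u)$ and $g(|Du_k|)\to g(|Du|)$ in $L^1_{loc}$.
\end{itemize}
\end{defi}

The next inequality is what one gets formally by testing \eqref{eq:main} with $\zeta\phi_t(w)$.

\begin{lem}\label{lem:test}
Let $\ell\in\R$, $w=(u-\ell)_+$, $t>0$ and $0\le\zeta\in C_c^\infty(\Omega)$. Then $G(w)\omega_t(w)\in L^1_{loc}(\Omega)$ and
\begin{equation}\label{eq:test}
\int\zeta\big(\nu\ve\,G(|Dw|)\omega_t(w)+b(x,u)\phi_t(w)\big)\le\int\big(\zeta|\mu|+L|D\zeta|\,g(|Dw|)\big)\phi_t(w)<\infty .
\end{equation}
\end{lem}

\begin{proof}
\textsc{Step 1. Passing to the limit.} Let $H:\R\to[0,\infty)$ be bounded, nondecreasing, Lipschitz, and $C^1$ outside a finite set. Consider the distribution
\[
\T_H(\zeta)=\int H(u)\,a(x,Du)\cdot D\zeta+\int\zeta\big(H'(u)\,a(x,Du)\cdot Du+H(u)\,b(x,u)\big).
\]
Along a subsequence, $(u_k,Du_k)\to(u,Du)$ a.e., and $a(x,Du_k)\to a(x,Du)$ in $L^1_{loc}$ by Vitali's theorem. We may also assume that $|\mu_k|$ converges locally weakly-$*$. Its limit is at most $|\mu|$ on balls, hence at most $|\mu|$ as a measure. Test the $k$-th equation with $\zeta H(u_k)$. Apply Fatou's lemma to the term with $H'$, recalling that $Du=0$ a.e. on each level set of $u$. This shows that $H'(u)\,a(x,Du)\cdot Du\in L^1_{loc}$, so that $\T_H$ is well defined, and that
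\begin{equation}\label{eq:crude}
\T_H\le(\sup H)\,|\mu|.
\end{equation}
Thus $\T_H$ is a Radon measure with nonpositive singular part. Let $\tau_H$ be the density of its absolutely continuous part. We will show that $\tau_H\le H(u)|\mu|$.

\smallskip
\textsc{Step 2. The flux above a level.} Fix $\kappa\in\R$ and put $v=(u-\kappa)_+$. On a ball $B_r\Subset\Omega$ apply Lemma~\ref{lem:sob} to $v$, with
\[\eta=1,\qquad\omega(z)=(1+z)^{-1-\ve},\qquad h=(1+v)^{1/n}\mathbf 1_{\{v>0\}}.\]
Here $E\in L^1_{loc}$ by Step~1 with $H(\sigma)=1-(1+(\sigma-\kappa)_+)^{-\ve}$. Also $\Psi\in L^1_{loc}$, because $G(v)/(1+v)\le g(v)$, $g\le m$ at infinity, and $c_0m(|u|)\le|b(x,u)|$. Since $\Psi\le\Psi h$, the lemma yields
\begin{equation}\label{eq:small}
\Psi h\in L^1(B_r),\qquad \fint_{B_r}\Psi h\lesssim\Big(\fint_{B_r}h^n\Big)^{1/n}\fint_{B_r}(E+\Psi h).
\end{equation}
We have $\omega_1(v)\approx(1+v)^{2\ve}\omega(v)$ and $2\ve s\le1/n$. So \eqref{eq:young} with $z=(1+v)^{2\ve}v/r$ gives the first of the bounds
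\[
r^{-1}g(|Dv|)\phi_1(v)\lesssim E+\Psi h,\qquad G(v/r)\,\omega_1(v)\lesssim\Psi h.
\]
For fixed $t$, the weights $\omega_t$ and $\omega_1$ are comparable. Taking $\kappa=\ell$ therefore proves the integrability claims of the lemma. For the term with $\mu$, use $\phi_t(w)\in L^{1/\ve}_{loc}$ and $\mu\in L^{1/(1-\ve)}_{loc}$.

The functions $E$ and $h^n$ do not depend on $r$ and vanish a.e. on $\{u<\kappa\}$. At a.e. point $x$ of this set their means over $B_r(x)$ tend to $0$. By \eqref{eq:small}, so does the mean of $\Psi h$. Consequently,
\begin{equation}\label{eq:flux}
\lim_{r\to0}\frac1r\fint_{B_r(x)}g(|Dv|)\phi_1(v)=0\qquad\text{for a.e. }x\in\{u<\kappa\}.
\end{equation}

\smallskip
\textsc{Step 3. Locality.} Let $\zeta_{x,r}$ be a standard mollifier supported in $B_r(x)$. Then $\T_H(\zeta_{x,r})\to\tau_H(x)$ for a.e. $x$. Suppose first that $H=0$ on $(-\infty,\kappa]$, so that $H(u)\le c(H)\phi_1(v)$. For a.e. $x\in\{u<\kappa\}$, the first integral in $\T_H(\zeta_{x,r})$ tends to $0$ by \eqref{eq:flux}, and the second by Lebesgue's differentiation theorem. Thus $\tau_H=0$ a.e. on $\{u<\kappa\}$.

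A general $H$ is the sum of $(H-H(\kappa))_+$ and $\min\{H,H(\kappa)\}$. Applying \eqref{eq:crude} to the second summand, we get $\tau_H\le H(\kappa)|\mu|$ a.e. on $\{u<\kappa\}$. Letting rational $\kappa$ decrease to $u(x)$ gives $\tau_H\le H(u)|\mu|$ a.e. Hence $\T_H(\zeta)\le\int\zeta H(u)|\mu|$.

Finally, take $H(\sigma)=\min\{\phi_t((\sigma-\ell)_+),j\}$ and let $j\to\infty$. The term with $b$ converges monotonically on $\{u>0\}$ and is dominated on $\{u\le0\}$. With (A) and $\phi_t'\ge\ve\omega_t$ we obtain \eqref{eq:test}.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

Let $B=B_r\Subset\Omega$ and $\Lambda>0$. We call a level $\ell\in\R$ \emph{admissible for $(B,\Lambda)$} if
\begin{equation}\label{eq:adm}
\fint_B(u-\ell)_+\le r\Lambda\qquad\text{and}\qquad m(\ell_-)\le g_m(\Lambda)+\frac{g(\Lambda)}r,
\end{equation}
where $\ell<0$ is allowed only if \eqref{eq:U} holds. Negative levels are needed only for \eqref{eq:est2}. The averaged Lorentz norm is denoted by
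\[[f]_B=|B|^{-1/\gamma}\|f\|_{L(\gamma,q)(B)}.\]

\subsection{The energy estimate}

\begin{prop}\label{prop:energy}
Let $\ell$ be admissible for $(B,\Lambda)$, where $B=B_r$, and let $w=(u-\ell)_+$. For every $t>0$,
\begin{equation}\label{eq:energy}
\fint_{B/2}\Big(G(|Dw|)+G(w/r)+w\,m(w+\ell_+)\Big)\omega_t(w)\lesssim G(\Lambda)+M(t)\fint_B\Theta\Big(\frac{|\mu|}{m(t)}\Big).
\end{equation}
If $[\mu]_B\le g_m(\Lambda)$ and $M(t)=G(\Lambda)$, the right-hand side is at most $c\,G(\Lambda)$.
\end{prop}

\begin{proof}
Denote the right-hand side of \eqref{eq:energy} by $Q$. Take $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$, $\eta=1$ on $B/2$, and $|D\eta|\le4/r$. Set
\[
E=G(|Dw|)\omega_t(w),\qquad\Psi=G(w/r)\omega_t(w),\qquad Z=m(w+\ell_+)\phi_t(w),\qquad X=\fint_B\eta^{N-s}\Psi .
\]

\textsc{Step 1. Testing.} On $\{w>0\}$ we have
\[b(x,u)\ge c^{-1}m(w+\ell_+)-c\,m(\ell_-).\]
For $\ell\ge0$ this is the sign condition. For $\ell<0$ it follows from $m(w)\lesssim m(u)+m(\ell_-)$ where $u>0$, and from \eqref{eq:U} and $w,|u|\le\ell_-$ where $u\le0$. Hence Lemma~\ref{lem:test} with $\zeta=\eta^N$, together with \eqref{eq:adm}, gives
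\[
\fint_B\eta^N(E+Z)\lesssim\fint_B\Big(\eta^{N-1}\frac{g(|Dw|)}r+\eta^N\frac{g(\Lambda)}r+\eta^Ng_m(\Lambda)+\eta^N|\mu|\Big)\phi_t(w)<\infty.
\]
For $0<\delta\le1$ the four terms satisfy
\begin{align*}
\eta^{N-1}g(|Dw|)\phi_t(w)/r&\le\delta\eta^NE+c_\delta\,\eta^{N-s}\Psi,\\
g(\Lambda)\phi_t(w)/r&\le G(\Lambda)+c\,\Psi,\\
g_m(\Lambda)\phi_t(w)&\le\delta Z+c_\delta\,G(\Lambda),\\
|\mu|\phi_t(w)&\le\delta Z+c_\delta\,M(t)\,\Theta(|\mu|/m(t)).
\end{align*}
The first two lines are \eqref{eq:young} with parameters $\delta\eta$ and $1$. The third is \eqref{eq:young2} with $M(z)=G(\Lambda)$. The fourth is \eqref{eq:young2} with $m(z)=|\mu|$, followed by \eqref{eq:theta}. Choosing $\delta$ small, we get
\begin{equation}\label{eq:cacc}
\fint_B\eta^N(E+Z)\lesssim X+Q.
\end{equation}

\textsc{Step 2. Absorbing $X$.} Let $A\ge1$ and $S=\{\eta^{ns}w>Ar\Lambda\}$. Since $N-s\ge ns^2$, outside $S$ we have
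\[\eta^{N-s}\Psi\le G(\eta^{ns}w/r)\le A^sG(\Lambda).\]
The function $h=\eta^{-s}\mathbf 1_S$ satisfies $h^n\le w/(Ar\Lambda)$, so $\fint_Bh^n\le1/A$. Lemma~\ref{lem:sob} and \eqref{eq:cacc} now give
\[
X\le A^sG(\Lambda)+\fint_B\eta^N\Psi h\le A^sG(\Lambda)+cA^{-1/n}(X+Q).
\]
By Lemma~\ref{lem:test}, $X$ is finite. A large fixed $A$ therefore yields $X\lesssim Q$, and with \eqref{eq:cacc} this proves \eqref{eq:energy}.

The last assertion follows from Lemma~\ref{lem:hardy}, because $M(t)=G(\Lambda)$ means $m(t)=g_m(\Lambda)$.
\end{proof}

\subsection{Preliminary Lorentz estimates}

\begin{prop}\label{prop:lorentz}
If $\ell$ is admissible for $(B,\Lambda)$ and $w=(u-\ell)_+$, then
\[[g_m(|Dw|)]_{B/2}\lesssim g_m(\Lambda)+[\mu]_B.\]
\end{prop}

\begin{proof}
Let $\lambda=m(t)\ge g_m(\Lambda)$. Where $g_m(|Dw|)>\lambda$, the integrand on the left of \eqref{eq:energy} is at least $M(t)$. Indeed, its first term is that large if $w\le t$, and its last term is if $w>t$. Moreover, $G(\Lambda)/M(t)\lesssim\Theta(g_m(\Lambda)/\lambda)$ by \eqref{eq:MP}. Dividing \eqref{eq:energy} by $M(t)$, we find
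\[
\frac{|\{x\in B/2:\ g_m(|Dw|)>\lambda\}|}{|B/2|}\lesssim\fint_B\Theta\Big(\frac{|\mu|+g_m(\Lambda)}{\lambda}\Big).
\]
This also holds for $\lambda<g_m(\Lambda)$, as the right-hand side is then at least $1$. Lemma~\ref{lem:hardy} completes the proof.
\end{proof}

\subsection{Preliminary Morrey estimates}

\begin{prop}\label{prop:morrey}
Let $\ell$ be admissible for $(B_{r_0}(x_0),\Lambda_0)$. Put $r_j=2^{-j}r_0$ and $B^j=B_{r_j}(x_0)$, and define $\Lambda_j$ by
\[g_m(\Lambda_j)=2^{j\theta/\gamma}g_m(\Lambda_0).\]
If $[\mu]_{B^j}\le g_m(\Lambda_j)$ for all $j\ge0$, then $\ell$ is admissible for $(B^j,c\Lambda_j)$ for all $j\ge0$.
\end{prop}

\begin{proof}
Since $\Lambda_j\ge\Lambda_0$ and $r_j\le r_0$, every level not below $\ell$ satisfies the second condition in \eqref{eq:adm} for $(B^j,\Lambda_j)$. Put $d_j=r_j\Lambda_j$, $\ell_0=\ell$ and $\ell_{j+1}=\ell_j+Ad_j$. We claim that for a large constant $A\ge1$,
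\begin{equation}\label{eq:ind}
\fint_{B^j}(u-\ell_j)_+\le d_j\qquad\text{for all }j\ge0.
\end{equation}
This holds for $j=0$. Assume it for some $j$, and let $w=(u-\ell_j)_+$ and $M(t)=G(\Lambda_j)$. Proposition~\ref{prop:energy} gives
\[
\fint_{B^{j+1}}\Phi(w)\lesssim G(\Lambda_j),\qquad\text{where }\ \Phi(z)=\big(G(z/r_j)+M(z)\big)\omega_t(z).
\]
The quotient $\Phi(z)/z^{1+\ve}$ is nondecreasing, because $G(z)/z^2$, $M(z)/z^2$ and $z^{1-\ve}\omega_t(z)$ are. Also $\Phi(d_j)\ge\Phi(\min\{d_j,t\})\ge G(\Lambda_j)$, whichever of $d_j$ and $t$ is smaller. Thus $\Phi(z)\ge A^\ve G(\Lambda_j)\,z/d_j$ for $z\ge Ad_j$, and
\[
\fint_{B^{j+1}}(w-Ad_j)_+\le cA^{-\ve}d_j\le\frac{d_j}2\le d_{j+1}
\]
for $A$ large, independently of $j$. This proves \eqref{eq:ind}.

For $i\le j$, \eqref{eq:growth} and \eqref{eq:MP} give $(\Lambda_i/\Lambda_j)^s\le G(\Lambda_i)/G(\Lambda_j)\lesssim2^{-(j-i)\theta P/\gamma}$. Therefore
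\[
d_i\lesssim2^{-(j-i)\beta}d_j,\qquad\text{where }\ \beta=\frac{\theta P}{\gamma s}-1>0\ \text{ by \eqref{eq:range}}.
\]
Summing over $i<j$ yields $\ell_j-\ell\lesssim d_j$. Hence $\fint_{B^j}(u-\ell)_+\lesssim r_j\Lambda_j$ by \eqref{eq:ind}.
\end{proof}

\section{Proof of the main result}\label{sec:proofs}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We prove \eqref{eq:est1} and \eqref{eq:est2} together. Define $\Lambda$ so that $R^{\theta/\gamma}g_m(\Lambda)$ is the right-hand side of the estimate in question with $c=1$. We may assume $\Lambda>0$, since otherwise $Du=0$ in $B_R$. Then
\begin{equation}\label{eq:data}
[\mu]_{B_r(x)}\lesssim(R/r)^{\theta/\gamma}g_m(\Lambda)\qquad\text{whenever }B_r(x)\subset B_R.
\end{equation}
The function $-u$ is a local SOLA for $-a(x,-\xi)$, $-b(x,-\sigma)$ and $-\mu$, which satisfy the same hypotheses. So Section~\ref{sec:aux} applies to $-u$ as well, and we may assume $(u)_{B_R}\ge0$.

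\smallskip
\textsc{Step 1. Choice of the level.} We find $\ell\ge0$ such that
\begin{equation}\label{eq:level}
\fint_{B_R}|u-\ell|\lesssim R\Lambda\qquad\text{and}\qquad m(\ell)\lesssim g_m(\Lambda)+\frac{g(\Lambda)}R.
\end{equation}
For \eqref{eq:est1}, the level $\ell=0$ works by Poincar\'e's inequality.

For \eqref{eq:est2}, the inequalities of Poincar\'e and Chebyshev give $c_1=c_1(n)$ such that $u\ge(u)_{B_R}-c_1R\Lambda$ on at least half of $B_{R/2}$. Take
\[\ell=\big((u)_{B_R}-(c_1+1)R\Lambda\big)_+.\]
The first bound in \eqref{eq:level} follows from Poincar\'e's inequality. For the second we may assume $\ell>0$, and then $(u-\ell)_+\ge R\Lambda$ on half of $B_{R/2}$. For a large constant $c_2$, the level $\ell$ is admissible for $(B_R,c_2\Lambda)$ and $[\mu]_{B_R}\le g_m(c_2\Lambda)$. Proposition~\ref{prop:energy} with $M(t)=G(c_2\Lambda)$ gives
\[m(\ell)\min\{R\Lambda,t\}\lesssim G(\Lambda)\approx M(t).\]
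Thus $m(\ell)\lesssim g(\Lambda)/R+m(t)$, and $m(t)\approx g_m(\Lambda)$.

\smallskip
\textsc{Step 2. Conclusion.} Fix $x_0\in B_{R/2}$, and let $r_0=R/2$ and $\Lambda_0=c_3\Lambda$. By \eqref{eq:data}, \eqref{eq:level} and \eqref{eq:growth}, for a large constant $c_3$ the hypotheses of Proposition~\ref{prop:morrey} hold for $u$ with the level $\ell$, and for $-u$ with the level $-\ell$. A negative level occurs only in the proof of \eqref{eq:est2}, where \eqref{eq:U} is assumed.

Hence Proposition~\ref{prop:lorentz} applies with $(B^j,c\Lambda_j)$ to both $(u-\ell)_+$ and $(\ell-u)_+$. Adding the two estimates, we obtain
\[[g_m(|Du|)]_{B^{j+1}}\lesssim g_m(\Lambda_j)\lesssim2^{j\theta/\gamma}g_m(\Lambda)\qquad(j\ge0).\]
Comparing an arbitrary radius with the next larger dyadic one gives
\[
r^{\frac{\theta-n}\gamma}\|g_m(|Du|)\|_{L(\gamma,q)(B_r(x_0)\cap B_{R/2})}\lesssim R^{\frac\theta\gamma}g_m(\Lambda)
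\]
for all $r\le R/4$. The same bound follows for $r>R/4$, since $\theta\le n$ and $B_{R/2}$ is covered by $c(n)$ balls of radius $R/4$ centred in it. Taking the supremum over $x_0$ and $r$ proves both estimates. Local membership in $L^\theta(\gamma,q)$ follows from \eqref{eq:est1} by a finite covering.
\end{proof}

\subsection{Remarks}

\begin{rem}
The constants depend on $\theta$ only through a lower bound for the exponent $\beta$ in Proposition~\ref{prop:morrey}. In the range \eqref{eq:oldrange} they can therefore be chosen independent of $\theta$. The condition $\gamma>1$ is essential to our argument, which does not address the separate $L\log L$ result \cite[Theorem~3]{C2}.
\end{rem}

\begin{rem}\label{rem:ex}
Estimate \eqref{eq:est2} can fail if \eqref{eq:U} is dropped, even with the mean taken over $B_{2R}$. Take
\[n=\theta=3,\quad\Omega=B_3(0),\quad R=1,\quad a(x,\xi)=\xi,\quad g(t)=t,\quad m(t)=t^3,\quad\gamma=q=\tfrac65,\quad\mu=0.\]
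Then \eqref{eq:oldrange} holds and $g_m(t)=2^{3/4}t^{3/2}$. The smooth functions $v_j=2j-(j^{-2}+|x|^2)^{-1/2}$ satisfy
\[j\le v_j\le2j,\qquad\Delta v_j=3j^{-2}(j^{-2}+|x|^2)^{-5/2}>0.\]
Put $u_j=\alpha_jv_j$. Choose $\alpha_j>0$ decreasing so fast that the intervals $I_j=[j\alpha_j/2,4j\alpha_j]$ are disjoint, and that $V_j:=\Delta u_j/u_j^3\ge1$ and $\Delta u_j\le1/j$ in $\Omega$. Let $0\le\chi_j\le1$ be continuous, supported in $I_j$, and equal to $1$ on $[j\alpha_j,2j\alpha_j]$. Define
\[b(x,\sigma)=\sigma^3\Big(1+\sum_j\chi_j(\sigma)\big(V_j(x)-1\big)\Big).\]
Then $|\sigma|^3\le b(x,\sigma)\sgn\sigma\le|\sigma|^3+64$, so the assumptions of \cite{C2} hold. Every $u_j$ solves $-\Delta u+b(x,u)=0$ classically and is thus a local SOLA.

After cancelling $\alpha_j$, the estimate would give $\|Dv_j\|_{L^{9/5}(B_{1/2})}\le c\|Dv_j\|_{L^1(B_2)}$ for all $j$. This is impossible, because $|Dv_j|$ increases to $|x|^{-2}$, which belongs to $L^1(B_2)$ but not to $L^{9/5}(B_{1/2})$.
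\end{rem}

\appendix
\section{Appendix}

\subsection{Function spaces}

For an open set $U$ and $0<q\le\infty$, the Lorentz and Lorentz--Morrey quasi-norms are
\begin{align*}
\|f\|_{L(\gamma,q)(U)}&=\big\|\lambda\,|\{x\in U:|f(x)|>\lambda\}|^{1/\gamma}\big\|_{L^q((0,\infty),\,d\lambda/\lambda)},\\
\|f\|_{L^\theta(\gamma,q)(U)}&=\sup_{x_0\in U,\ r>0}r^{\frac{\theta-n}\gamma}\|f\|_{L(\gamma,q)(B_r(x_0)\cap U)}.
\end{align*}
A function belongs to one of these spaces locally in $\Omega$ if its norm is finite for every $U\Subset\Omega$. For a ball $U$, the second norm is comparable to the supremum, over $x_0\in U$ and $r\le\operatorname{diam}U$, of $r^{\theta/\gamma}$ times the averaged Lorentz norm on $B_r(x_0)\cap U$. We read the averaged norms in \cite[Theorem~4]{C2} in this sense, which is the normalization consistent with the factor $R^{\theta/\gamma}$ there.

\subsection{Basics}

The following is the usual computation behind Marcinkiewicz interpolation.

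\begin{lem}\label{lem:hardy}
For a ball $B$ and $f\in L(\gamma,q)(B)$, put $F(\lambda)=\lambda^\gamma\fint_B\Theta(|f|/\lambda)$. Then
\[\sup_{\lambda>0}F(\lambda)^{1/\gamma}+\|F^{1/\gamma}\|_{L^q(d\lambda/\lambda)}\lesssim[f]_B.\]
\end{lem}

\begin{proof}
Let $D(\lambda)=\lambda^\gamma|\{x\in B:|f|>\lambda\}|/|B|$, so that $\|D\|_{L^{q/\gamma}(d\lambda/\lambda)}=[f]_B^\gamma$. Since $D\ge2^{-\gamma}D(\lambda)$ on $[\lambda/2,\lambda]$, we also have $\sup D\lesssim[f]_B^\gamma$. Splitting $B$ into the sets $\{2^j\lambda<|f|\le2^{j+1}\lambda\}$ gives
\[F(\lambda)\le\sum_{j\in\mathbb Z}2^{-j\gamma}\Theta(2^{j+1})\,D(2^j\lambda).\]
As $1+\ve<\gamma<P$, the coefficients decay geometrically when $j\to\pm\infty$. This bounds $\sup F$. The quasi-norm of $L^{q/\gamma}(d\lambda/\lambda)$ is invariant under dilations, and its power $\min\{1,q/\gamma\}$ is subadditive. This gives the other bound.
\end{proof}

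\end{document}
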